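# Bounded Tree Edit Distance with Metric Weights in $\tilde O(n+k^{4.5})$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *tree edit distance* of two labeled ordered forests is the least total cost of node insertions, deletions, and relabelings that turn one into the other. If every edit costs at least one and the costs obey the triangle inequality, the distance $k$ between forests of total size $n$ can be computed in $O(n+k^6\log k)$ time [Kociumaka & Shahali; ESA'25].

We give a deterministic $\tilde O(n+k^{4.5})$-time algorithm for all such costs that are also symmetric. The costs may be arbitrary real numbers, and no fast matrix multiplication is used. First, we process a vertically periodic part of the input in $\tilde O(k^{3.5})$ time, however many periods it has. Next, we show that only $\tilde O(k)$ short or periodic parts need to be processed, apart from subproblems whose total cost decreases geometrically.

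## 1 Introduction

Edit distance compares two strings by the cheapest way of rewriting one into the other. Its counterpart for hierarchical data, such as RNA secondary structures, parse trees, and XML documents, is the tree edit distance [Sel77, Tai79]. The inputs are ordered forests with labeled nodes. An edit inserts, deletes, or relabels a node, at a cost that depends on the labels involved.

For forests with $n$ nodes, Tai's $O(n^6)$ running time was reduced to $O(n^4)$ by Zhang and Shasha [ZS89], to $O(n^3\log n)$ by Klein [Kle98], and to $O(n^3)$ by Demaine, Mozes, Rossman, and Weimann [DMRW09]. With general weights, the problem is equivalent to All-Pairs Shortest Paths [BGMW20, NPSVXY25], for which truly subcubic algorithms appeared only very recently [AV26].

**Bounded Tree Edit Distance.** Similar forests can be compared much faster. Let $k$ be their distance, with weights *normalized* so that each edit costs at least one. For unit costs, Touzet [Tou05] achieved $O(nk^3)$ time, and Akmal and Jin [AJ21] achieved $O(nk^2\log n)$. The first bound of the form $\tilde O(n+\mathrm{poly}(k))$ is due to Das et al. [DGHKSS22]. It was later improved to $O(n+k^7\log k)$ for unit costs and extended, in $O(n+k^{15})$ time, to weights satisfying the triangle inequality [DGHKS23]. Kociumaka and Shahali [KS25] brought both settings down to $O(n+k^6\log k)$ and extended the $O(nk^2\log n)$ bound to weights.

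**Our Results.** We lower the exponent from $6$ to $4.5$ for metric weights. Throughout, $\tilde O(\cdot)$ hides factors polylogarithmic in $n$.

**Theorem 1.1.** *There is a deterministic algorithm that, given forests $F,G$ with $n$ nodes in total and oracle access to a normalized metric $w:(\Sigma\cup\{\varepsilon\})^2\to\mathbb R_{\ge0}$, computes $k=\mathsf{ted}^w(F,G)$ in $\tilde O(n+k^{4.5})$ time.*

The running time is near-linear for $k\le n^{2/9}$, and it beats both bounds of [KS25] for $n^{1/6}\ll k\ll n^{2/5}$. In two respects the theorem is weaker than that of [KS25]: it requires $w$ to be symmetric, and the term $n$ carries polylogarithmic factors.

In effect, the algorithm of [KS25] processes $O(k^3)$ blocks in $\tilde O(k^3)$ time each. A block is either a part of length $O(k)$ or a periodic sequence of sibling trees, which is handled by matrix powering. We admit a third kind of block, a *vertical run*, in which a pattern repeats along a path of the forest. Powering is too expensive here, because the natural matrix has $k^2$ rows. Instead, we move periods from one place of an optimal alignment to another. This shows that, deep inside a long run, the alignment never skips many consecutive nodes of the path in both forests at once. The result is an $\tilde O(k^{3.5})$-time algorithm for a run (Section 3).

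We then reduce the number of blocks to $\tilde O(k)$ by comparing the unknown optimal alignment with a cheap reference alignment (Section 4). The main difficulty is that the two parentheses of a node may be far apart, so a disagreement on one side of a path can force disagreements on the other side. The references come from a divide-and-conquer procedure (Section 5).

Several ideas are borrowed. Pieces, vertical periodicity, and the removal of a period that is matched for free come from [DGHKSS22, DGHKS23]. Banded tables and their powers for horizontal runs come from [KS25]. That two cheap alignments either meet or reveal periodicity, and that this supports divide and conquer, is the basis of the string algorithms in [CKW23, GK25]. Recursion over the matched nodes of two paths appears in [NPSVXY25].

**Related Work.** For strings, the bounded problem takes $O(n+k^2)$ time with unit costs [LV88] and $\tilde O(n+k^3)$ time with normalized weights [CKW23]. Wang [Wan26] recently obtained $O(n+k^2)$ for integer metrics. He indexes alignments by the difference in weight between aligned prefixes, a quantity that we use as well. Hu, Kociumaka, Nogler, and Saha [HKNS26] give approximate, sublinear, and dynamic algorithms for unit-cost tree edit distance.

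## 2 Preliminaries

As in [DGHKS23, KS25], a forest is a balanced string of labeled parentheses. A node $u$ is a pair of matching parentheses at indices $o(u)<c(u)$, and its *interior* is the fragment between them. *Position* $x$ is the boundary just before $F[x]$.

The function $w$ is a metric with $w(a,b)\ge1$ for $a\neq b$. A parenthesis with label $a$ has *weight* $w(a,\varepsilon)$. The weight $\|\cdot\|$ of a node, a set of nodes, or a string is the total weight of its parentheses. Substituting one parenthesis for another costs at least the difference of their weights. Labels can be compared, and real numbers added, subtracted, and compared, in constant time. We assume that all weights and thresholds are $n^{O(1)}$, which Section 5 justifies.

### 2.1 Pieces and Alignments

A *piece* of $F$ is a subforest or a context.

- A *subforest* is a non-empty balanced fragment. It has one *side*, namely itself.
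- A *context* consists of two sides $F[a..b)$ and $F[c..d)$ such that $F[a..d)$ and the *hole* $F[b..c)$ are balanced. Its *spine*, which must be non-empty, consists of the nodes with a parenthesis in each side.

The endpoints of the sides are the *corners*. A position of a side is *top-level* if no non-spine node of the piece encloses it.

An *alignment* of a piece aligns each side, as a string, with a fragment of $G$ called its *window*. It is thus a monotone path in the usual edit grid for each side. The windows of a context are disjoint and in order, and the fragment between them is the *gap*. The alignment must be consistent: if it aligns one parenthesis of $u$ with one of $v$, then it also aligns the other two. In that case it *matches* $u$ with $v$, and we write $A(u)=v$.

We charge each edited parenthesis the full price given by $w$. Hence every edit costs at least one, and the cheapest alignment of $F$ with all of $G$ costs $2\,\mathsf{ted}^w(F,G)$; see [KS25, Section 2.1].

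For a position $x$, let $A(x)$ be the first $y$ such that $(x,y)$ lies on $A$. At the right end of a side we take the last such $y$ instead. We restrict $A$ to a sub-piece by cutting it at the points $(x,A(x))$, unless other cuts are specified. An alignment is *optimal* if no alignment with the same windows is cheaper. Restrictions of optimal alignments are optimal, whichever cuts are used.

### 2.2 Instances and Tables

**Definition 2.1.** An *instance* $(Z,G,B,K,\kappa)$ consists of a piece $Z$, a forest $G$, integers $1\le\kappa\le K$, and a *reference* alignment $B$ of $Z$ of cost at most $\kappa$. Put $L=100K$. If $Z$ is a context, its hole must have length at least $L$, and the gap of $B$ must have length at least $L/2$. An alignment $A$ of $Z$ is *admissible* if it is optimal, costs at most $\kappa$, and satisfies $|A(x)-B(x)|\le K$ at all positions $x$.

Admissible alignments stay in the *band*, the set of grid points $(x,y)$ with $|y-B(x)|\le2K$. If $A$ and $B$ both align a parenthesis, its two images are at most $2K$ apart. The *center* of a context is the midpoint of the gap of $B$. Spine nodes, and no others, are matched with nodes of $G$ that enclose the center. Our algorithms inspect $G$ only within distance $O(K)$ of the windows of $B$.

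To *evaluate* a subforest is to compute an $O(K)\times O(K)$ table, indexed by the two ends of the window, with the following properties:

1. Every finite entry is the cost of an alignment with that window.
2. For every admissible $A$, the entry for its window is at most its cost.

To evaluate a context, we are also given an *input table* indexed by the inner ends of the two windows. The output is indexed by the outer ends. In both properties, the input entry for the inner ends is added to the cost of the alignment. All entries will be computed by additions and minima, so recording the minimizers lets us recover an alignment in near-linear time.

**Observation 2.2.** *If $Z$ is partitioned into $p$ subforests and contexts with holes of length at least $L$, then evaluating $Z$ reduces to evaluating each of them once, plus $O(pK^3)$ time.*

Indeed, restrictions of admissible alignments are admissible. We process the pieces from the inside out, and appending a subforest on either side is a min-plus product.

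## 3 Faster Algorithm for Repetitive Pieces

Fix an instance. A node of $Z$ is *large* if its interior has length at least $L$, and *small* otherwise. A large node is *linked* to a large child in $Z$ if both subforests separating their parentheses are shorter than $L$. A node has at most one linked child.

A *group* is a maximal sequence of large nodes, each linked to the next. Every node of a group but the last forms a *vertical unit* together with the two subforests separating it from the next node. The two parentheses of the last node form a vertical unit by themselves. The rest of $Z$ consists of small trees, called *horizontal units*. A *row* is a maximal sequence of consecutive horizontal units. Every unit has length at most $2L$.

We now merge units into *phrases*. The last unit of a group is a phrase by itself. Each row is cut greedily from the left, and the rest of each group is cut greedily from the outside in. The next phrase is the longest prefix of the remaining units that is of one of two types:

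- *short*: its length is at most $10L$;
- a *run*: $B$ has cost zero on it and, as a sequence of units, it has a period of total length at most $2K$.

The phrases can be found in $\tilde O(|Z|)$ time by giving equal units equal identifiers and computing periods of prefixes online.

Each side of a phrase is a *symbol*, so the sides of $Z$ are strings of symbols. The phrases form a forest under nesting. A piece is *regular* if it is a union of phrases and its hole, if any, has length at least $L$.

**Lemma 3.1.** *A regular piece with $p$ marked phrases can be partitioned in linear time into $O(p+1)$ regular pieces, so that each marked phrase is a piece by itself and each context begins and ends with a vertical phrase. The same holds with units in place of phrases.*

*Proof.* In the forest of phrases, treat the hole as a marked leaf, and take the union of the paths from the roots to the marked nodes. Marked nodes and branching nodes of this union become pieces by themselves. Each maximal path of its other nodes, with the subforests hanging between them, becomes a context. What remains is $O(p+1)$ sequences of sibling subtrees. ∎

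**Theorem 3.2.** *Every phrase can be evaluated in $\tilde O(K^{3.5})$ time.*

Short phrases and horizontal runs take only $\tilde O(K^3)$ time. Consider a vertical run with $m$ periods, each of length $\Theta(K)$ and with $h$ spine nodes. We can spend $O(K^3)$ time per period, or $\tilde O(K^2)$ time per pair of spine nodes that might be matched. The better of the two suffices if $mh=O(K)$.

In a longer run, some period costs only $O(K/m)$. We may repeat this cheap period and remove any other one. Optimality then implies that, between consecutive matches, the alignment skips only $O(1+K/m)$ spine nodes in at least one of the two forests. This saves enough dynamic-programming states. The proof is in Appendix A.

## 4 Reduction to Few Phrases and Cheaper Instances

For a piece $P$, let $\beta(P)$ be the cost of $B$ on $P$. Given an admissible $A$, let $\gamma(P)$ be the sum of the costs of $A$ and $B$ on $P$. We use the same notation for intervals of a side. A node is *fixed* if $A$ and $B$ match it with the same node. The three lemmas of this section are proved in Appendix B.

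**Tame Pieces.** Extend the windows of $B$ on $P$ by $K$ at both ends. Let $G_P$ be obtained from $G$ by removing every node that has exactly one parenthesis in the extended windows. An admissible alignment cannot match such a node within $P$.

**Definition 4.1.** A regular piece $P$ is *$D$-tame* if the following holds when alignments of $P$ are regarded as alignments with $G_P$. The reference $B$ and every admissible $A$ cost at most $D$ on $P$, and $|A(x)-B(x)|\le D$ at all positions of $P$.

**Observation 4.2.** *Let $P$ be $D$-tame, where $D\le\kappa/2$ is a power of two. Suppose that $P$ is a subforest, or a context with both sides longer than $4\kappa$. Evaluating $P$ reduces in $\tilde O(|P|+K^2)$ time to evaluating $(P,G_P,B,D,D)$. If $D<1$, no recursive call is needed.*

*Proof.* At most $5K$ nodes are removed, so the gap remains long enough. Restrictions of admissible alignments are admissible in the new instance. Conversely, an alignment with $G_P$ lifts to $G$ by inserting the removed parentheses that lie in its windows. Their weight is a signed sum of prefix sums taken at the corners, so it can be added to the input and output tables. For a context, the bands at the two corners of a side are disjoint, so the lifted windows are well defined. If $D<1$, the only alignment with $G_P$ to consider is $B$. ∎

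**Barriers.** A *barrier* is a parenthesis of a fixed large node, or a subforest of length at least $10L$ all of whose nodes are fixed and on which $\gamma=0$.

**Lemma 4.3.** *There is an integer constant $C_0$ such that, for every regular piece $P$ and admissible $A$, any $C_0(\gamma(P)+1)$ or more consecutive symbols of a side of $P$ contain a barrier.*

Put $z=C_0(2\kappa+1)$. A side is *simple* if it has at most $2z$ symbols. Otherwise, its first $z$ and its last $z$ symbols are its two *zones*. Each zone contains a barrier. Between the zones, the discrepancy of $A$ and $B$ depends only on the local cost of $B$.

**Lemma 4.4.** *If a regular piece $P$ has no simple side, then each regular sub-piece of $P$ that is disjoint from its zones is $7\beta(P)$-tame.*

**Contexts with One Simple Side.** On a simple side, $A$ may stay far from $B$ throughout. Matching spine nodes can then pull $A$ away from $B$ on the other side, at many places. We show that these places can be predicted.

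Let $P$ be a regular context that begins and ends with a vertical phrase, and fix one of its sides. The subforests of this side between consecutive spine phrases are its *bushes*. A number $\tau(X)\in[0,|X|]$ is a *toll* of a bush $X$ if, for every admissible $A$, either $X$ has a fixed node or $\gamma(X)\ge\tau(X)$.

By Lemma 4.3, a bush with $a$ symbols has toll $\max(0,a/C_0-1)$. If $X$ is $D$-tame, we may count its symbols in the instance $(X,G_X,B,D,D)$ instead.

**Lemma 4.5.** *Let $n^{-O(1)}\le D\le\kappa$, and suppose that each bush on the fixed side has a given toll of at most $D$. In $\tilde O(|P|+K)$ time, we can select bushes of total toll*
$$O\big((1+\beta(P)/D)\cdot(\kappa/D)^2\cdot D\log n\big)$$
*so that all other bushes on this side are $D$-tame.*

**Complete Evaluation Algorithm.**

**Theorem 4.6.** *Every instance can be evaluated in $\tilde O(|Z|+\kappa K^{3.5})$ time.*

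*Proof.* To *keep* a phrase or a piece means to evaluate its phrases by Theorem 3.2. If all sides of $Z$ are simple, we keep $Z$. Otherwise, let $C$ be a sufficiently large constant multiple of $\log^2n$. We use two subroutines.

$\mathrm{Refine}(P,D)$ receives a context with exactly one simple side and a power of two $D$. It keeps the spine phrases and the simple side, which amount to $O(\kappa)$ phrases. The other side has $O(\kappa)$ bushes, and those not yet handled are known to be $D$-tame. While $D\ge1$, the subroutine does the following.

1. It takes the tolls of the unhandled bushes from their instances with parameter $D$ and caps them at $D/2$. Handled bushes get toll zero.
2. It applies Lemma 4.5 with $D/2$.
3. It evaluates the selected unhandled bushes recursively with parameter $D$, and then halves $D$.

The bushes left at the end need no recursion, by Observation 4.2.

$\mathrm{Trim}(P)$ receives a piece with no simple side. Let $D$ be the least power of two that is at least $\max(7\beta(P),1/2)$. The subroutine marks the phrase of the last symbol of each initial zone and of the first symbol of each final zone, and applies Lemma 3.1. Each side of an unmarked piece lies inside a zone or between zones, and in the former case it is simple. The $O(1)$ pieces are handled as follows.

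- A piece whose sides are all simple is kept.
- A piece with no simple side is $D$-tame by Lemma 4.4, and it is evaluated by Observation 4.2.
- In any other piece, the bushes of the non-simple side are $D$-tame by Lemma 4.4. We call $\mathrm{Refine}$ with $D$.

The main procedure marks $O(C)$ phrases so that $B$ costs at most $\kappa/(2C)$ between consecutive marked symbols. Lemma 3.1 then yields $O(C)$ *clusters*, each a single phrase or a piece with $\beta\le\kappa/C$. We keep a cluster if all its sides are simple, and we trim it if none is.

For any other cluster, we apply Lemma 4.5 to its non-simple side. We use the power of two $D\in[\kappa/C,2\kappa/C)$ and the tolls from the current instance, capped at $D$. A selected bush is kept if it is simple and trimmed otherwise. We then call $\mathrm{Refine}$ with $D$ for the rest of the cluster.

Altogether, this partitions $Z$ into kept phrases and tame pieces, so correctness follows from Observations 2.2 and 4.2.

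*Running time.* Recursive calls have disjoint pieces and parameters $D=O(\kappa/C)$. The terms $\tilde O(|Z|)$ therefore sum to $\tilde O(|Z|)$ over the whole recursion. We prove by induction that the remaining time, for an instance with $a$ symbols, is at most $\Lambda\min(a,\kappa)K^{3.5}$ for some $\Lambda=\log^{O(1)}n$. This is clear if all sides are simple, so assume $a>\kappa$.

In each cluster, the main procedure selects $O(C^2\log n)$ bushes of toll $D$, and these include all selected non-simple bushes. Every other selected bush has $O(\tau+1)$ symbols. Hence there are $O(C^3\log n)$ calls to $\mathrm{Trim}$, and the partition has $O(C^3\kappa\log n)$ pieces. The work outside recursive calls is thus $\tilde O(\kappa K^{3.5})$, with a hidden factor independent of $\Lambda$. The recursive calls make three contributions.

- The trimmed pieces are disjoint, so their values $\beta$ sum to at most $\kappa$. Each is at most $\kappa/C$. The calls made directly by $\mathrm{Trim}$ cost $\Lambda\cdot O(\kappa^{4.5}/C^{3.5})$ in total.
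- A bush of toll $\tau$ evaluated with parameter $D$ costs $\Lambda\cdot O((\tau+1)D^{3.5})$. The terms "$+1$" sum to $\Lambda\cdot O(C^3\kappa\log n\cdot(\kappa/C)^{3.5})=\Lambda\cdot O(\kappa^{4.5}\log n/\sqrt C)$.
- Fix $D$. Only $O(\kappa/D)$ calls to $\mathrm{Refine}$ reach this parameter: $O(C)$ made by the main procedure, and $O(1)$ for each trimmed piece with $\beta=\Omega(D)$. Their values $\beta$ sum to $O(\kappa)$. By Lemma 4.5, they select total toll $O((\kappa/D)^3D\log n)$, which costs $\Lambda\cdot O(\kappa^3D^{1.5}\log n)$. The sum over all $D=O(\kappa/C)$ is $\Lambda\cdot O(\kappa^{4.5}\log n/C^{1.5})$.

By the choice of $C$, the three contributions total at most $\frac12\Lambda\kappa K^{3.5}$. A sufficiently large $\Lambda$ completes the induction. ∎

## 5 Summary

*Proof of Theorem 1.1.* First, suppose that we are given an integer $k\le n$ such that an optimal alignment $A^*$ of $F$ with $G$ costs at most $k$. We replace $w$ by $\min(w,k+1)$, which is a metric and has the same alignments of cost at most $k$. Put $K=3k$.

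Call an alignment of a piece *central* if its windows end within distance $k$ of the corresponding corners. Restrictions of $A^*$ are central. A central alignment of cost at most $k$ stays within distance $K$ of $A^*$. Write $\alpha(P)$ for the cost of $A^*$ on $P$.

We split $F$ into units and recursively compute, for pieces $P$ starting with $P=F$, a central alignment of cost at most $\alpha(P)$.

- If there is a central alignment of cost zero, we return it. To test this, we find the central occurrences of the sides by pattern matching. For a context, we then check for each pair of occurrences whether the innermost spine parentheses are mates in $G$. This takes $O(|P|+k^2)$ time.
- If $P$ is a single unit, we evaluate it as a short phrase, using a band around the main diagonal, and return a cheapest central alignment.
- Otherwise, we mark $O(1)$ evenly spaced units and apply Lemma 3.1 so that each part has at most half of the unit sides of $P$. We recurse on the parts and use the results as their references. We then try increasing powers of two $\kappa$, starting from the least one that is at least $1$ and at least the cost of each reference. For each $\kappa$, we evaluate every part by Theorem 4.6 and combine the tables as in Observation 2.2. We stop as soon as this yields a central alignment of cost at most $\kappa$, and we return the cheapest one.

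When $P$ is a context, its input table is zero on central entries and infinite elsewhere.

Consider the third case, where $\alpha(P)\ge1$. If $\kappa\ge\alpha(P)$, the restrictions of $A^*$ to the parts are admissible, so we find an alignment of cost at most $\alpha(P)$. If we stop with $\kappa<\alpha(P)$, the returned cost is smaller than $\alpha(P)$ anyway. Thus the result is as required, $\kappa\le2\alpha(P)$, and the time spent on $P$ is $\tilde O(|P|+\alpha(P)k^{3.5})$.

The recursion has depth $O(\log n)$, and pieces at the same depth are disjoint. Its total time is therefore $\tilde O(n+k^{4.5})$. Finally, we evaluate $(F,G,B,K,k)$, where $B$ is the alignment obtained for $F$. Since $A^*$ is admissible, the entry for the window $G$ equals $2\,\mathsf{ted}^w(F,G)$.

Without a given bound, we try $k=1,2,4,\dots$ and abandon a trial if it fails or exceeds its time bound. Finite entries are costs of actual alignments, so a result of at most $k$ certifies the assumption and is exact. Once $k>n$, we use Klein's algorithm. The time bounds sum to $\tilde O(n+\mathsf{ted}^w(F,G)^{4.5})$. ∎

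The natural next target is $\tilde O(n+k^4)$, corresponding to cubic time for each of $\tilde O(k)$ phrases. We do not reach it: vertical runs are the only phrases on which we spend more than $\tilde O(K^3)$ time. We also leave asymmetric weights open, since Lemmas 4.4, 4.5, and A.2 all use symmetry.

## A Faster Algorithm for Repetitive Pieces: Details

### A.1 Flat Alignments

Fix a phrase and one of its sides. Its *flat graph* has the band points as vertices and contains the insertion and deletion edges of the grid. For every small node $u$ of the side and node $v$ of $G$, it also has a *shortcut* $(o(u),o(v))\to(c(u)+1,c(v)+1)$, provided that both ends are in the band. The shortcut costs as much as an optimal alignment of the two subtrees.

Every path describes an alignment that matches no spine node. Conversely, take a part of an admissible alignment that runs between top-level positions and matches no spine node. Replacing its maximal matched subtrees by shortcuts gives a path of no larger cost.

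The graph has $O(K)$ edges per position. Klein's algorithm [Kle98] finds the distances between all pairs of subtrees of two forests of size $O(K)$ in $O(K^3\log K)$ time. Hence it supplies the shortcut costs for any $O(K)$ consecutive positions.

**Lemma A.1.** *After $\tilde O(K^3)$-time preprocessing, a vector of distances can be propagated through the flat graph, from any top-level position to any other and in either direction, in $\tilde O(K^2)$ time.*

*Proof.* If the side has length $O(K)$, use dynamic programming. Otherwise, the phrase is a run, and $B$ maps the side onto an exact copy. Except within $3L$ of the two ends, the flat graph is invariant under translation by the period. Three calls to Klein's algorithm therefore give all shortcut costs.

Compute the distance matrix across one period and its $2^i$-th min-plus powers for $i=O(\log n)$. Any range consists of whole periods of the invariant part and $O(K)$ further positions at each end. ∎

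Applying the lemma $O(K)$ times evaluates a horizontal phrase in $\tilde O(K^3)$ time.

### A.2 Two Methods for Vertical Phrases

Number the units and spine nodes $u_1,u_2,\dots$ from the inside out. A *pair* consists of a spine node $u_i$ and a node $v$ of $G$ that can be matched with it inside the band. Its *value* is the least input entry plus cost that we find for an alignment of the first $i$ units that ends by matching $u_i$ with $v$. Between consecutive matched pairs, an alignment follows one flat path on each side. We call these two paths a *segment*.

**Method 1.** Process the units in order while maintaining a table. Propagate it through the left subforest of the unit, separately for each right coordinate, and then likewise through the right subforest. Then delete the spine node, or match it in those entries where the two adjacent parentheses of $G$ are mates. Insertions are allowed at every position.

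This takes $O(K^2)$ time per parenthesis, so it evaluates a short phrase in $\tilde O(K^3)$ time. The method also produces the values of all pairs it passes. Values of pairs obtained by other means can be inserted into its table.

**Method 2.** Recurse on ranges of spine nodes. Solve the inner half first. For each of its pairs, use Lemma A.1 to find the flat distances on both sides to the boundary between the halves, and update a table at that boundary. For each pair of the outer half, find the flat distances from the boundary and minimize over the table. Then solve the outer half.

The input table is passed to all pairs in the same way, and all pairs contribute to the output table. Alignments with no matched pair are covered by $O(K)$ further propagations. With $H$ spine nodes and $p$ pairs, the time is $\tilde O(K^2(K+H+p))$.

### A.3 Vertical Runs

Replace the period by a power $Q$ with $K\le|Q|\le2K$. Method 1 handles a leftover partial period, so we may assume that the run is $Q^m$. Let $h\le K$ be the number of spine nodes of $Q$, and let $v_j=B(u_j)$.

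One side of $Q$ has length at least $K/2$. Suppose that $u_i$ is at least $3K$ away from both ends of the run on that side. Then all its pairs have the form $(u_i,v_j)$ with $|i-j|\le4h$, and we denote them by $(i,j)$. Each of the other $O(h)$ spine nodes has $O(K)$ pairs.

Consider $m'$ consecutive copies of $Q$ with $m'h=O(K)$. They have $O(hK)$ pairs, so the faster of the two methods evaluates them in time
$$\tilde O(K^3\min(m',h))\le\tilde O(K^{3.5}).$$
Put $a=\lceil5K/h\rceil$. The bound above settles the case $m\le4a$. For $m>4a$, it handles the $2a$ innermost and the $2a$ outermost copies. It remains to evaluate the *middle* $m_0=m-4a$ copies, where the band lies within the periodic part of $G$.

**Lemma A.2.** *Let $(i',j')$ and $(i,j)$ be consecutive pairs of an admissible alignment $A$, with $u_{i'}$ and $u_i$ in copies $a+1,\dots,m-a$. Then $i-i'\le12h$ and $\min(i-i',j-j')\le1+28K/m_0$.*

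*Proof.* A *state* $\sigma=(s,t)\in[-K..K]^2$ at level $b$ describes two positions of $G$: the images under $B$ of the outer corners of copy $b$, moved outward by $s$ and $t$. Let $\sigma_b$ be the state in which $A$ leaves copy $b$.

For $a\le b\le m-a$, consider the two windows that extend from the inner ends of the windows of $A$ on $Q^m$ to the state $\sigma$ at level $b$. Let $N_b(\sigma)$ be the set of nodes with both parentheses in these windows. Let $V_b(\sigma)$ be the least cost of aligning the first $b$ copies with these windows, not counting the forced insertions of parentheses of nodes outside $N_b(\sigma)$. As $A$ is optimal, it attains $V_b(\sigma_b)$.

The $a$ copies at either end of the run contribute at least $5K$ parentheses to each side. Hence $N_b(\sigma)\triangle N_b(\sigma')$ lies in the periodic part of $G$, and its weight $\delta(\sigma,\sigma')$ does not depend on $b$. Unmatching the nodes that disappear and inserting those that appear gives
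$$V_b(\sigma')\le V_b(\sigma)+\delta(\sigma,\sigma').\tag{1}$$

Consider the part of $A$ on copies $b+1,\dots,b+\ell$, where $a\le b\le m-a-\ell$. It edits these copies into the node set $N=N_{b+\ell}(\sigma_{b+\ell})\setminus N_b(\sigma_b)$ at cost $f=V_{b+\ell}(\sigma_{b+\ell})-V_b(\sigma_b)$. By periodicity, this part can be translated. Thus, for $a\le b'\le m-a-\ell$,
$$V_{b'+\ell}(\sigma_{b+\ell})\le V_{b'}(\sigma_b)+f.\tag{2}$$

Classify nodes as left, right, or spine nodes. Only nodes of the same kind are matched. Within each kind, the sets $N_{b+\ell}(\sigma)$ are nested as $\sigma$ varies, and $N_{b+\ell}(\sigma_b)\setminus N_b(\sigma_b)$ weighs as much as $Q^\ell$. So the absolute differences in weight between $N$ and $Q^\ell$, summed over the three kinds, equal $\delta(\sigma_b,\sigma_{b+\ell})$.

Let $p$ and $q$ be the weights of the unmatched spine nodes in these copies and in $N$, respectively. Each substitution costs at least the difference of weights, and $p+q=|p-q|+2\min(p,q)$. Therefore
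$$f\ge\delta(\sigma_b,\sigma_{b+\ell})+2\min(p,q).\tag{3}$$

Now take the $\ell\le(i-i')/h+2$ copies that span $u_{i'},\dots,u_i$, and put $m_1=m-2a$. We have $m_1\ge10K/h$ and $i-i'\le K$, so $\ell\le m_1/2$. Among the other copies in $a+1,\dots,m-a$, some copy $e$ therefore has cost $f_e\le2K/m_1$. By (2), (1), and (3), we can traverse a copy at any of these levels at cost at most $2f_e$ while starting and ending in the state $\sigma_{e-1}$.

Replace the $\ell$ chosen copies by a single application of (1). Insert $\ell$ such loops just before copy $e$, and translate the steps in between using (2). This shows that
$$V_{m-a}(\sigma_{m-a})\le V_{m-a}(\sigma_{m-a})-f+\delta(\sigma_b,\sigma_{b+\ell})+2\ell f_e.$$
With (3), we obtain
$$\min(i-i',j-j')-1\le\min(p,q)\le2K\ell/m_1.$$
Finally, $j-j'\ge i-i'-8h$ and $2K/m_1\le h/5$. Together these give $i-i'\le12h$. Hence $\ell\le14$, and the second claim follows from $m_1\ge m_0$. ∎

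*Proof of Theorem 3.2.* Only the middle copies remain. If $m_0\le100\sqrt K$, we use Method 1. Suppose next that $100\sqrt K<m_0\le100K$, and put $\mu=\lceil1+28K/m_0\rceil=O(\sqrt K)$.

An admissible alignment matches one of any $K$ consecutive spine nodes. Hence Lemma A.2 applies to all its segments that meet the middle. In particular, it has a pair in the first 13 and a pair in the last 13 middle copies. We run Method 1 on the first 13 copies to obtain initial values of pairs. At the end, we insert the computed values into a run of Method 1 on the last 13 copies.

In between, we compute shortest paths in an acyclic graph whose vertices include the pairs. Every path in this graph will describe an alignment, and every segment allowed by Lemma A.2 will be represented. We describe the construction for segments with $i-i'\le\mu$. Segments with $j-j'\le\mu$ are handled by adding the same construction with $F$ and $G$ exchanged.

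Put $Y=\mu\sqrt K$. Cut the units of each copy into $O(\sqrt K/\mu)$ *chunks*, each of which has length at most $Y$ or is a single unit. A segment spans the units $i'+1,\dots,i$. There are two cases.

*The units do not lie in one chunk of length at most $Y$.* Then $i'$ and $i$ are within $\mu$ of a chunk boundary. We add an edge $(i',j')\to(i,j)$ whose cost is the two flat distances plus the cost of matching $u_i$ with $v_j$. There are $O(\mu^2h^2)$ such edges per chunk, and hence $O(\mu K^{2.5})$ per copy.

By periodicity, it suffices to compute their costs for the sources in one copy. From each source, we run dynamic programming on both flat graphs over the next $\mu$ units. These ranges have total length $O(\mu K)$ over all $i'$, and each $i'$ has $O(h)$ partners $j'$. The time is $O(\mu K\cdot h\cdot K)=O(K^{3.5})$.

*The units lie in one chunk of length at most $Y$.* Take the $O(h)$ units of $G$ whose indices are within $4h$ of the chunk. List pairs $(y,y')$ of positions by sweeping these units from the inside out. In each unit, first move $y$ through the left subforest, then $y'$ through the right subforest, then $y$ over the spine parenthesis, and then $y'$ over its mate. The list has length $O(K)$.

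Create a vertex $(x,x',y,y')$ for each listed pair and each left position $x$ and right position $x'$ of the chunk. Edges of the left flat graph act outward on $(x,y)$, and edges of the right flat graph act outward on $(x',y')$, as long as $(y,y')$ stays in the list. A pair $(i',j')$ leads to the vertex just outside its parentheses. The vertex just inside the parentheses of $(i,j)$ leads to that pair, at the cost of the match.

A shortcut never leaves a single subforest of a unit. So the two flat paths of any segment can be interleaved along the sweep. The construction has size $O(Y^2K)$ per chunk, and hence $O(\mu K^{2.5})$ per copy.

All edges move outward, so the graph is acyclic. Its size is $O(m_0\mu K^{2.5})=O(K^{3.5})$, and shortest paths take time linear in this size.

Finally, suppose that $m_0>100K$. Call a pair $(i,j)$ *free* if the $h$ units following $u_i$ equal the $h$ units following $v_j$. At a free pair, an additional copy of $Q$ can be inserted into an alignment at no cost.

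Conversely, an alignment of cost at most $K$ on more than $100K$ copies has cost zero on two consecutive copies outside the first and last 13. It thus passes through a free pair at which one copy can be removed. The removal preserves the cost, the end states, and the remaining segments up to translation.

We therefore build the graph for $100K$ copies, minimize over paths that visit a free pair, and translate the output table. Two layers of the graph, joined at free pairs, enforce the visit. ∎

## B Reduction to Few Phrases and Cheaper Instances: Details

Fix an admissible alignment $A$. When $A$ and $B$ are cut at the same position of $F$, the *displacement* is the weight of the fragment of $G$ between the two cuts.

**Lemma B.1.**
*(a) Along a side, the displacement changes by at most the total cost of $A$ and $B$ between the cuts.*
*(b) Let $P$ be a subforest, or a context with a hole of length at least $L$. For any cuts at its corners, the cost of $A$ on $P$ exceeds that of $B$ by at most three times the total displacement at the corners.*

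*Proof.* (a) The weights of a fragment and of its window differ by at most the cost of aligning them.

(b) Keep the matches of $B$ that fit in the windows of $A$, and delete or insert everything else. The node of $G$ in a dropped match has a parenthesis between the two cuts at some corner. Dropping the match adds at most three times the weight of that parenthesis. Each parenthesis new to the windows also lies between two such cuts, and it adds its own weight. The claim follows because $A$ is optimal. ∎

Regard $A$ and $B$ as matchings between nodes, and take their union. Both preserve order, so every component is either a fixed node with its partner or a path. We call the components *chains*. Along a chain, the opening parentheses in $G$ move monotonically, as do the closing ones, and neither passes the image of a barrier.

### B.1 Barriers

*Proof of Lemma 4.3.* We *test* every phrase that is not the last one produced by the greedy cutting of its row or group. We also test the outermost phrase of every group. A row has at most one untested phrase. A group has at most two, and they are its innermost phrases. Hence any six consecutive symbols include a symbol of a tested phrase.

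We show that, with $O(1)$ exceptions, each test either gives a barrier among the symbols considered or is charged to an edit of $A$ or $B$ in $P$. Each edit is charged $O(1)$ times, so this proves the lemma.

*A phrase that is not last.* Extend it by the next unit to a sequence $U$. In the vertical case, also include the two parentheses of the following spine node. Only $O(1)$ of the extended pieces leave $P$ or, in the horizontal case, the symbols considered. If $A$ or $B$ has an edit in the extended piece, we charge it.

Otherwise, both map it onto exact copies. By the greedy choice, $U$ is longer than $10L$ and has no period of length at most $2K$. We claim that the two copies coincide, which gives a barrier.

In the horizontal case, the copies are shifted by at most $K$. The later one cannot start strictly inside a tree of the earlier one, since it would then contain only the closing parenthesis of that tree. So a non-zero shift is a short period of $U$.

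In the vertical case, the spine nodes of each copy are consecutive nodes on the path of nodes enclosing the center. So the copies are shifted by whole units, by at most $K$ on each side. Again, a non-zero shift is a short period.

*The outermost phrase of a group.* Let $u$ be its top node. If $u$ is fixed, we have a barrier. If $A$ or $B$ deletes $u$, we charge that edit. Otherwise, $A(u)$ and $B(u)$ are distinct nodes of length more than $4K$ whose corresponding parentheses are within $2K$ of each other. They are therefore nested. Suppose that $v=A(u)$ is the outer one; the other case is symmetric.

If $B$ matched $v$, its partner would be an ancestor of $u$ with both parentheses within $3K$ of those of $u$. Then $u$ would be linked to its parent, a contradiction. So either $B$ inserts a parenthesis of $v$ within $P$, and we charge it, or both parentheses of $v$ lie outside the windows of $B$ on $P$.

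In the last case, both parentheses of $u$ are within $3K$ of corners of $P$. For each choice of two corners, this happens for at most one top node. Indeed, two such nodes would be nested, and the inner one would be linked to its parent. ∎

### B.2 Pieces with No Simple Side

*Proof of Lemma 4.4.* Restrict $A$ and $B$ to $P$, write $\beta=\beta(P)$, and choose a barrier in each zone. The barriers split each side into a *middle* and two *outskirts*, one for each corner. Their images, together with the center if $P$ is a context, split $G$ in the same way. The opening parentheses of a chain stay in one such region, and so do its closing parentheses.

Let $N_A$ and $N_B$ be the sets of nodes with both parentheses in the windows of $A$ and $B$, respectively. Put $\Delta=N_A\triangle N_B$. The *node cost* of $A$ is its cost without the forced insertions of parentheses of nodes outside $N_A$, and likewise for $B$. Node costs split among the chains. Keeping the matches of $B$ that fit in the windows of $A$, and using the optimality of $A$, shows that
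$$\text{node cost of }A\le\beta+\|\Delta\|.\tag{4}$$

A node of $\Delta$ is an endpoint of its chain and has a parenthesis in an outskirt. Call such a chain *external*, and call the other chains *internal*. We bound from below the total node cost of $A$ and $B$ on each external chain.

If the chain has exactly one node $v\in\Delta$, it ends with an insertion or a deletion. By the triangle inequality, it costs at least $\|v\|$.

Otherwise, by parity, it joins some $v\in N_A\setminus N_B$ to some $v'\in N_B\setminus N_A$, and it costs at least $\|v'\|-\|v\|$. Suppose that both parentheses of $v$ lie outside the windows of $B$. Then each lies in an outskirt where the window of $A$ covers that of $B$. The parentheses of $v'$ lie in the same outskirts, so $v'\in N_A$, a contradiction. Hence $B$ inserts a parenthesis of $v$, and all such nodes $v$ weigh at most $2\beta$ together.

The external chains thus cost at least $\|\Delta\|-4\beta$, of which $B$ pays at most $\beta$. By (4), $A$ pays at most $6\beta$ on internal chains.

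Now let $P'$ be a regular sub-piece disjoint from the zones. Its nodes have both parentheses in the middles, so they belong to internal chains. Let $y$ be a parenthesis of $G_{P'}$ that lies in a window of $A$ or $B$ on $P'$, or between $A(x)$ and $B(x)$ for a position $x$ of $P'$. We claim that the mate $y'$ of $y$ lies in a middle, so that their node also belongs to an internal chain.

Since the node survives in $G_{P'}$, the parenthesis $y'$ is within $K$ of a window $W$ of $B$ on $P'$. The node is not the image of a fixed node outside $P'$. So if $y'$ is not in a middle, the image of a barrier lies between $y'$ and $W$. By its length, this barrier is not a subforest. It is therefore a parenthesis of a fixed large node $u\notin P'$, and the other parenthesis of $B(u)$ is too far away to lie between $y'$ and $W$.

Thus exactly one of $y'$ and $W$ is inside $B(u)$. On the other hand, $P'$ lies entirely inside or entirely outside $u$, so $y$ is inside $B(u)$ if and only if $W$ is. Hence $B(u)$ separates $y$ from its mate, which is impossible. This proves the claim.

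It follows that $A$ costs at most $6\beta$ on $P'$ with respect to $G_{P'}$. To bound $|A(x)-B(x)|$ in $G_{P'}$, follow both alignments from a barrier to $x$ and count only parentheses of internal chains. These are aligned only with each other. The two counts in $G$ therefore differ by at most the number of their insertions and deletions, which is at most $7\beta$. ∎

### B.3 Contexts with One Simple Side

*Proof of Lemma 4.5.* We treat the right side; the argument for the left side is the same.

Split $P$ into *levels*, each consisting of a spine phrase and the subforests directly inside it. Group the levels into $O(1+\beta(P)/D)$ contexts, each of which is a single level or has $\beta\le D/100$. We select the bush of each single level. It remains to select bushes of total toll $O((\kappa/D)^2D\log n)$ in each context with $\beta\le D/100$. Fix such a context.

Call a node of $G$ a spine node if it encloses the center of $P$. On the right side, we measure displacement *without the spine parentheses* and denote it by $\bar r$. Lemma B.1(a) holds for $\bar r$, even if we count only edits of non-spine parentheses. For a bush $X$, the spine parentheses near its window are absent from $G_X$. So $X$ is $D$-tame if the non-spine cost of $A$ on $X$ and the values of $\bar r$ on $X$ are at most $D$.

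For two spine nodes of $G$, their *left distance* is the weight of the fragment between the positions of their opening parentheses. Their *right distance* is the non-spine weight between their closing parentheses. If both $A$ and $B$ match a spine node $u$, its *left shift* and *right shift* are these distances between $A(u)$ and $B(u)$.

A spine node $u$ is *$d$-heavy* if $B$ matches it and some spine node $v$ of $G$ satisfies three conditions:

- its parentheses are within $2K$ positions of those of $B(u)$;
- its left distance from $B(u)$ is at most $d$;
- its right distance from $B(u)$ exceeds $D/100$.

This does not depend on $A$, and it can be tested by binary search using prefix sums.

Put $\theta=D/10^5$ and $N=\lceil2\kappa/\theta\rceil$. Cut the right side at ends of bushes into *cells* of total toll between $D$ and $2D$; the last cell may have less. A full cell with $\gamma<\theta$ contains a fixed node, so $\bar r\le\theta$ throughout it. At most $N$ cells have $\gamma\ge\theta$.

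Group the cells into *stretches* of $N+1$ consecutive cells, the last stretch possibly being incomplete. Each full stretch contains a cell where $\bar r\le\theta$. A stretch is *$d$-heavy* if the closing parentheses of $d$-heavy nodes in it weigh at least $D/100$. For a stretch $S$ with two full neighbors, let $S^+$ be the union of the three.

**Claim 1.** *Suppose that no stretch in $S^+$ is $d$-heavy and that all left shifts in $S^+$ are at most $d$. Then every bush $X$ in $S$ is $D$-tame.*

*Proof.* Let $p$ be the last top-level position at or before the start of $X$ with $\bar r(p)\le D/100$. Let $q$ be the first top-level position at or after the end of $X$ such that either $\bar r(q)\le D/100$, or $F[q]$ closes a spine node of right shift at most $D/100$. In the latter case, cut both alignments just before they align $F[q]$. Both positions lie in $S^+$.

Every spine node closed in $[p..q)$ and matched by both alignments has right shift above $D/100$, so it is $d$-heavy. The spine parentheses deleted by $B$ weigh at most $D/100$. Hence the spine parentheses in $[p..q)$ that $A$ aligns weigh at most $4D/100$.

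Modify $A$ by unmatching these nodes, which costs at most four times that weight. Then realign the non-spine parentheses in $[p..q)$ according to $B$, as in Lemma B.1(b). Since $A$ is optimal, its non-spine cost on $[p..q)$ is at most $(16+1+6)D/100$. By Lemma B.1(a), $\bar r\le D/4$ on this range. ∎

**Claim 2.** *If $S$ is $d$-heavy and $\gamma(S^+)<\theta$, then $S^+$ contains a spine node with left shift at most $d/100$ and right shift at most $\theta$.*

*Proof.* All right shifts in $S^+$ are at most $\theta$. Suppose that all left shifts there exceed $d/100$. Take a $d$-heavy node $u$ of $S$ with witness $v$. Starting at $B(u)$, follow the chain of $u$ toward $v$ for 100 hops between consecutive nodes of $G$, or until the chain ends. If $A$ deletes $u$, stop at once.

Each hop moves by the shifts of one node of $F$. The walk stays within $S^+$, because each neighbor of $S$ has non-spine weight at least $D$. If all 100 hops exist, they cover left distance more than $d$, and so they pass $v$. But they cover right distance at most $100\theta<D/100$, contrary to the choice of $v$.

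The walk therefore ends at a node whose closing parenthesis is inserted or deleted within $S^+$. By the triangle inequality, the closing parenthesis of $u$ weighs at most the total cost of the edits of closing parentheses along the walk. Each edit lies on at most 204 such walks. The $d$-heavy parentheses of $S$ thus weigh at most $204\theta<D/100$, a contradiction. ∎

Call a node as in Claim 2 *low*. At most $3N$ stretches have $\gamma(S^+)\ge\theta$. So among any $3N+1$ $d$-heavy stretches with full neighbors, one has a low node in $S^+$.

**Claim 3.** *Let $d\ge D$. Between two low nodes, all left shifts are at most $d/2$. If $d=D$, all bushes between them are $D$-tame.*

*Proof.* Cut both alignments just outside the parentheses of the two nodes. The displacement at each left corner is at most $d/100$. At each right corner, the full displacement is at most $\theta+d/100$, because the spine nodes that contribute to it also contribute on the left.

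By Lemma B.1(b), $A$ costs at most $D/100+3(4d/100+2\theta)\le0.14d$ between the cuts. By Lemma B.1(a), all displacements there are at most $0.2d$. Both assertions follow. ∎

We can now describe the selection. Select the first stretch and the last two, and let $R$ be the range of the remaining stretches. Let $d$ run through the values $2^iD$ in decreasing order. The first value is at least $2K$ times the largest weight, and the last is $D$. We maintain the invariant that all left shifts in $R$ are at most $d$.

In the round for $d$, select the two end stretches of $R$. Also select the first $3N+1$ and the last $3N+1$ $d$-heavy stretches of $R$, or all of them if there are fewer, together with their neighbors. Let $R'$ be the range strictly between these two families of stretches and their neighbors. It is empty if the families overlap.

Claim 1 applies to every unselected stretch of $R\setminus R'$. If $R'$ is non-empty, it lies between two low nodes. By Claim 3, we may continue with $R'$ and $d/2$. After the round for $d=D$, the same claim shows that all bushes in $R'$ are $D$-tame.

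There are $O(\log n)$ rounds. Each selects $O(N)$ stretches of toll $O(ND)$, and we select all bushes in these stretches. Their total toll is $O(N^2D\log n)$, as required. The selection does not depend on $A$ and takes near-linear time. ∎

## References

[AJ21] S. Akmal, C. Jin. Faster algorithms for bounded tree edit distance. ICALP 2021.

[AV26] J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.

[BGMW20] K. Bringmann, P. Gawrychowski, S. Mozes, O. Weimann. Tree edit distance cannot be computed in strongly subcubic time (unless APSP can). ACM Trans. Algorithms, 2020.

[CKW23] A. Cassis, T. Kociumaka, P. Wellnitz. Optimal algorithms for bounded weighted edit distance. FOCS 2023.

[DGHKSS22] D. Das, J. Gilbert, M. Hajiaghayi, T. Kociumaka, B. Saha, H. Saleh. $\tilde O(n+\mathrm{poly}(k))$-time algorithm for bounded tree edit distance. FOCS 2022.

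[DGHKS23] D. Das, J. Gilbert, M. Hajiaghayi, T. Kociumaka, B. Saha. Weighted edit distance computation: strings, trees and Dyck. STOC 2023.

[DMRW09] E. Demaine, S. Mozes, B. Rossman, O. Weimann. An optimal decomposition algorithm for tree edit distance. ACM Trans. Algorithms, 2009.

[GK25] E. Gorbachev, T. Kociumaka. Bounded edit distance: optimal static and dynamic algorithms for small integer weights. STOC 2025.

[HKNS26] B. Hu, T. Kociumaka, J. Nogler, B. Saha. Tree edit distance: near-linear-time approximate, sublinear, and dynamic. arXiv:2610.22250.

[Kle98] P. Klein. Computing the edit-distance between unrooted ordered trees. ESA 1998.

[KS25] T. Kociumaka, A. Shahali. Faster algorithm for bounded tree edit distance in the low-distance regime. ESA 2025. arXiv:2507.02701.

[LV88] G. Landau, U. Vishkin. Fast string matching with $k$ differences. J. Comput. Syst. Sci., 1988.

[NPSVXY25] J. Nogler, A. Polak, B. Saha, V. Vassilevska Williams, Y. Xu, C. Ye. Faster weighted and unweighted tree edit distance and APSP equivalence. STOC 2025.

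[Sel77] S. Selkow. The tree-to-tree editing problem. Inf. Process. Lett., 1977.

[Tai79] K.-C. Tai. The tree-to-tree correction problem. J. ACM, 1979.

[Tou05] H. Touzet. A linear tree edit distance algorithm for similar ordered trees. CPM 2005.

[Wan26] J. Wang. Bounded weighted edit distance with metric costs. arXiv:2611.13984.

[ZS89] K. Zhang, D. Shasha. Simple fast algorithms for the editing distance between trees and related problems. SIAM J. Comput., 1989.
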